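# A short proof of scattering for NLS with a sum of two repulsive potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafontaine proved, by concentration-compactness and rigidity, that the defocusing intercritical NLS scatters in $H^1$ when the potential is a sum of two convex repulsive potentials with collinear trapped rays. We give a short direct proof. The geometric hypotheses force the potential to be repulsive in the directions orthogonal to the trapped line. One Morawetz identity and one continuity argument then give scattering. The curvature bound and the weighted decay assumed in the original theorem are not needed.

## 1. Introduction

Throughout, $d\ge3$ and $\frac4d<\alpha<\frac4{d-2}$. We consider
$$
i\partial_tu=Hu+N(u),\qquad H=-\Delta+V,\qquad N(u)=|u|^\alpha u, \tag{1}
$$
under the dispersive hypothesis
$$
\|e^{-itH}\|_{L^1\to L^\infty}\le C|t|^{-d/2}. \tag{D}
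$$
A solution $u\in C(\mathbb R;H^1(\mathbb R^d))$ *scatters* if there are $\psi_\pm\in H^1$, necessarily unique, such that $\|u(t)-e^{it\Delta}\psi_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

### The theorem

Let $V=V_1+V_2$, with $V_1,V_2>0$ smooth. A *level surface* of $V_i$ is a nonempty set $\{V_i=c\}$, where $c$ is a regular value. A *trapped ray* of two level surfaces is a segment from one to the other that is normal to both at its ends and meets them nowhere else. The geometric hypotheses are the following.

* **(G1)** There are points $a_i$ with $(x-a_i)\cdot\nabla V_i\le0$.
* **(G2)** The level surfaces are convex, that is, the corresponding sets $\{V_i\ge c\}$ are convex. Their principal curvatures are bounded below by a positive constant in $\{x\cdot\nabla V>0\}$.
* **(G3)** There is a line $\mathcal R$ which contains the trapped rays of any pair of level surfaces of $V_1$ and $V_2$.

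**Theorem 1** (Lafontaine [L]). *Assume (G1)–(G3) and (D). Assume also that, for some $\beta>4/3$,*
$$
V\in L^{d/2}((1+|x|^\beta)dx),\qquad \nabla V_1,\nabla V_2\in L^{d/2},\qquad \nabla V\in L^{d/2}(|x|^\beta dx).
$$
*Then every solution $u\in C(\mathbb R;H^1)$ of (1) scatters.*

In [L], (G3) is imposed "for any pair" of level surfaces. We take this literally, so nested pairs are included. We omit the requirement in [L] that the trapped ray be unique. The model example $e^{-|x-a|^2}+e^{-|x+a|^2}$ of [L] satisfies (G3), since a common normal of two spheres passes through both centres. If (G3) is restricted to surfaces bounding disjoint bodies, then both the original proof and ours need an additional hypothesis. Section 6 explains this.

### Previous work

For $V=0$, scattering is due to Ginibre and Velo [GV] when $d\ge3$, and to Nakanishi [N] when $d\le2$. Forcella and Visciglia [FV] treated potentials that are steplike and repulsive in one variable and periodic in the others. They used concentration-compactness, with a one-directional form of Nakanishi's Morawetz estimate in the rigidity step.

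The only proof of Theorem 1 that I know is the one in [L]. It constructs a minimal non-scattering solution from a profile decomposition, nonlinear profiles, stability theory and the scattering theorem for $V=0$. It then excludes that solution with truncations of the weights $|x-ce_1|+|x+ce_1|$, $c\to\infty$. Balancing the resulting errors requires $\beta>4/3$. Lafontaine and Laurent [LL] recently used the same scheme for critical waves outside two convex obstacles.

### What is new

We derive Theorem 1 from two statements.

**Theorem 2.** *Let $V\in C^1(\mathbb R^d)$ be bounded and nonnegative, with $V,\nabla V\in L^{d/2}$, and assume (D). Suppose that, for some orthogonal projection $P\ne0$ of $\mathbb R^d$,*
$$
Px\cdot\nabla V(x)\le0\qquad\text{for all }x. \tag{T}
$$
*Then every solution $u\in C(\mathbb R;H^1)$ of (1) scatters.*

**Proposition 3.** *Let $V_1,V_2\in L^{d/2}$ be smooth and positive, with convex level surfaces. Assume (G3) with $\mathcal R=\mathbb Re_1$, and let $Px=(0,x_2,\dots,x_d)$. Then $V_1$ and $V_2$ both satisfy (T).*

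*Proof of Theorem 1.* By (G1), $V_i\le V_i(a_i)$, so $V$ is bounded. After a rigid motion, which preserves (D) and the unweighted norms, we have $\mathcal R=\mathbb Re_1$. Proposition 3 gives (T) for $V$, and Theorem 2 applies. ∎

The contribution of this note is the reduction to the exact sign condition (T), together with a direct proof of Theorem 2. The proof uses none of the machinery listed above, not even the case $V=0$. It removes the curvature bound and every condition involving $\beta$.

The analytic ideas are classical. The weight in Section 4 is Nakanishi's [N], and its use in only some of the variables appears in [FV]. The splitting of Duhamel's formula in Section 5 comes from [LS, GV], in a form close to that of [DM].

## 2. Proof of Proposition 3

By symmetry it suffices to treat $V_1$. Each level surface $\{V_i=c\}$ bounds the closed convex set $\{V_i\ge c\}$. This set has nonempty interior and finite volume, so it is compact. Fix a level surface $\Theta_1=\partial K_1$ of $V_1$.

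*Step 1: there are points $b_\pm e_1\in\Theta_1$ at which the outward normals are $\pm e_1$.*

By Sard's theorem, $V_2$ has a regular value in $(0,\min_{K_1}V_2)$. The corresponding level surface $\Theta_2=\partial K_2$ satisfies $K_1\subset\operatorname{int}K_2$.

Outside $K_1$, the function $g=\operatorname{dist}(\cdot,K_1)$ is $C^1$. Its gradient at $z$ is $(z-z')/|z-z'|$, where $z'$ is the point of $K_1$ nearest to $z$. This vector is the outward normal to $\Theta_1$ at $z'$. If $z$ is a maximum or minimum point of $g|_{\Theta_2}$, the vector is also normal to $\Theta_2$ at $z$. Then $[z',z]$ is a trapped ray, so it lies in $\mathcal R$.

In particular $\mathcal R$ meets $K_1$. Hence $\mathcal R\cap\Theta_2$ consists of exactly two points, one on each side of $\mathcal R\cap K_1$. Since $g|_{\Theta_2}$ has at least two extremum points, they are these two. The corresponding points $z'$ are the required $b_\pm e_1$.

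*Step 2: the sign condition.*

By convexity, $K_1$ lies in the slab $\{b_-\le x_1\le b_+\}$ and contains the segment $[b_-e_1,b_+e_1]$. Thus, for $x\in\Theta_1$, the point $x-Px=x_1e_1$ belongs to $K_1$. It follows that
$$
V_1(x-sPx)\ge V_1(x),\qquad 0\le s\le1 .
$$
Differentiating at $s=0$ gives $Px\cdot\nabla V_1(x)\le0$ on every level surface.

If the open set $\{Px\cdot\nabla V_1>0\}$ were nonempty, its image under $V_1$ would contain an interval, and hence a regular value. This contradicts what we have just proved. ∎

## 3. Preliminaries

In Sections 3–5, $V$ and $u$ are as in Theorem 2. Since $\bar u(-t)$ also solves (1), it suffices to consider $t\to+\infty$. Set
$$
r=\alpha+2,\qquad \delta=d\Big(\frac12-\frac1r\Big),\qquad q=\frac2\delta,\qquad p=\frac{\alpha}{1-\delta},\qquad 2^*=\frac{2d}{d-2},\qquad 2_*=\frac{2d}{d+2}.
$$
The conditions on $\alpha$ say that $2/r<\delta<1$. Consequently
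$$
2<q<r<p<\infty,\qquad r<2^*,\qquad \frac1{q'}=\frac\alpha p+\frac1q,\qquad \frac1{2_*}=\frac2d+\frac1{2^*}.
$$

We use three standard facts.

**(a) Conservation laws** [C, Chapters 4 and 6]. Equation (1) is globally well posed in $H^1$ and conserves mass and energy. Therefore $\sup_t\|u(t)\|_{H^1}<\infty$, and our constants may depend on this bound. The group $e^{-itH}$ is uniformly bounded on $H^1$, because it preserves the equivalent norm $\|(1+H)^{1/2}\cdot\|_2$.

**(b) Dispersion.** By (D) and interpolation, $\|e^{-itH}\|_{L^{m'}\to L^m}\lesssim|t|^{-d(1/2-1/m)}$ for $2\le m\le\infty$.

**(c) Strichartz estimates** [KT]. For an interval $I$, put
$$
S(I)=L^\infty(I;L^2)\cap L^q(I;L^r)\cap L^2(I;L^{2^*}).
$$
It follows from (D) that, if $(i\partial_t-H)v=F+G$ and $t_0\in I$, then
$$
\|v\|_{S(I)}\lesssim\|v(t_0)\|_2+\|F\|_{L^{q'}(I;L^{r'})}+\|G\|_{L^2(I;L^{2_*})},
$$
uniformly in $I$. The same holds with $-\Delta$ in place of $H$.

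The proof centres on the bounded continuous function
$$
f(t)=\|u(t)\|_r .
$$
We first prove the usual scattering criterion.

**Lemma 4.** *If $f\in L^p(I)$, then $u,\nabla u\in S(I)$. In particular this holds for every bounded interval $I$. If $f\in L^p(0,\infty)$, then $u$ scatters as $t\to+\infty$.*

*Proof.* On any interval $J$, Hölder's inequality gives
$$
\||u|^\alpha v\|_{L^{q'}L^{r'}}\le\|f\|_{L^p(J)}^\alpha\|v\|_{S(J)},\qquad
\|Wv\|_{L^2L^{2_*}}\le\|W\|_{d/2}\|v\|_{S(J)}. \tag{2}
$$
Split $I$ into finitely many intervals on which the $L^p$ norm of $f$ is small, and let $J$ be a compact subinterval of one of them. We have $u\in C(J;H^1)\subset S(J)$. So the nonlinear term in (c) can be absorbed, and $\|u\|_{S(J)}\lesssim1$.

The difference quotient $D_hu=(u(\cdot+h)-u)/|h|$ also belongs to $S(J)$, and
$$
(i\partial_t-H)D_hu=D_hN(u)+(D_hV)\,u(\cdot+h).
$$
Here $|D_hN(u)|\lesssim(|u|^\alpha+|u(\cdot+h)|^\alpha)|D_hu|$ and $\|D_hV\|_{d/2}\le\|\nabla V\|_{d/2}$. The same absorption gives $\|D_hu\|_{S(J)}\lesssim1$, uniformly in $h$ and $J$. Letting $h\to0$ and exhausting each interval proves the first assertion.

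If $I=(0,\infty)$, then (2) shows that $N(u)\in L^{q'}(I;W^{1,r'})$ and $Vu\in L^2(I;W^{1,2_*})$. Duhamel's formula and the free Strichartz estimates give
$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}
\lesssim\|N(u)\|_{L^{q'}((t_1,t_2);W^{1,r'})}+\|Vu\|_{L^2((t_1,t_2);W^{1,2_*})}.
$$
The right side tends to $0$ as $t_1,t_2\to\infty$. Hence $e^{-it\Delta}u(t)$ converges in $H^1$. ∎

We also need the local conservation laws. With $\rho=|u|^2$, $j=2\operatorname{Im}(\bar u\nabla u)$ and summation over repeated indices, they read
$$
\partial_t\rho+\operatorname{div}j=0, \tag{3}
$$
$$
\partial_tj_k+4\partial_l\operatorname{Re}(\partial_ku\,\partial_l\bar u)=\partial_k\Big(\Delta\rho-\frac{2\alpha}r|u|^r\Big)-2\rho\,\partial_kV. \tag{4}
$$
To justify them, let $v$ be a solution of $i\partial_tv+\Delta v=F$ that is smooth in $x$. Direct differentiation gives (3) and (4) for $v$, with respective right sides
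$$
2\operatorname{Im}(\bar vF)\qquad\text{and}\qquad \partial_k\Delta|v|^2+4\operatorname{Re}(\bar F\partial_kv)-2\partial_k\operatorname{Re}(\bar Fv).
$$
Apply this to spatial mollifications of $u$. We may pass to the limit in distributions because $Vu\in L^\infty L^2$, $N(u)\in L^\infty L^{r'}$ and, by Lemma 4, $\nabla u\in L^q_{\rm loc}L^r$.

The quantities $\rho$, $j$, $\partial_ku\,\partial_l\bar u$, $|u|^r$ and $\rho\nabla V$ all lie in $C(\mathbb R;L^1)$. So (3) and (4) may be tested against smooth functions that are bounded together with their derivatives.

## 4. The solution is small on long intervals

**Lemma 5.** *For every $L>0$, we have $\displaystyle\liminf_{T\to\infty}\|f\|_{L^p(T,T+L)}=0$.*

*Proof.* For $t\ge1$ define
$$
\lambda(t,x)=\sqrt{t^2+|Px|^2},\qquad M(t)=\int(\rho\,\partial_t\lambda+j\cdot\nabla\lambda)\,dx .
$$
Since $|\nabla_{t,x}\lambda|=1$, the function $M$ is bounded. By (3) and (4),
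$$
\begin{aligned}
M'(t)={}&\int\Big(\rho\,\partial_t^2\lambda+2j\cdot\nabla\partial_t\lambda+4\,\partial_k\partial_l\lambda\,\operatorname{Re}(\partial_ku\,\partial_l\bar u)\Big)dx\\
&-2\int\rho\,\nabla\lambda\cdot\nabla V\,dx+\frac{2\alpha}r\int|u|^r\Delta\lambda\,dx-\int\rho\,\Delta^2\lambda\,dx .
\end{aligned}
$$
We examine the four integrals in order.

* The first integrand equals $\bar Z\cdot(D^2_{t,x}\lambda)Z$, with $Z=(u,-2i\nabla u)\in\mathbb C^{1+d}$. It is nonnegative because $\lambda$ is convex in $(t,x)$.
* Since $\nabla\lambda=Px/\lambda$, hypothesis (T) gives $-\nabla\lambda\cdot\nabla V\ge0$.
* We have $\Delta\lambda=(\operatorname{rank}P)\lambda^{-1}-|Px|^2\lambda^{-3}\ge t^2\lambda^{-3}$.
* By homogeneity in $(t,Px)$, we have $|\Delta^2\lambda|\lesssim\lambda^{-3}\le t^{-3}$.

Integration in time therefore gives
$$
\int_1^\infty\!\!\int\frac{t^2}{\lambda^3}\,|u|^r\,dx\,dt<\infty .
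$$
Fix $A\ge1$. Where $|Px|\le At$, we have $t^2/\lambda^3\ge(1+A^2)^{-3/2}\,t^{-1}$. Since the harmonic series diverges, it follows that
$$
\liminf_{T\to\infty}\int_T^{T+L}\!\!\int_{|Px|\le At}|u|^r\,dx\,dt=0. \tag{5}
$$

The remaining region carries little mass. Take a smooth function $0\le\zeta\le1$ with $\zeta(y)=0$ for $|y|\le\frac12$ and $\zeta(y)=1$ for $|y|\ge1$. Testing (3) against $\zeta(Px/R)$ gives, for all $R,t>0$,
$$
\int_{|Px|>R}\rho(t)\,dx\le\int_{|Px|>R/2}\rho(0)\,dx+\frac{Ct}R .
$$
With $R=At$, the right side tends to $C/A$ as $t\to\infty$. Now use $\|v\|_r\le\|v\|_2^{1-\delta}\|v\|_{2^*}^\delta$ on this region, together with the $H^1$ bound. We obtain
$$
\limsup_{t\to\infty}\int_{|Px|>At}|u|^r\,dx\le CA^{-(1-\delta)r/2}, \tag{6}
$$
with $C$ independent of $A$.

Combining (5) and (6), and letting $A\to\infty$, gives $\liminf_{T\to\infty}\int_T^{T+L}f^r\,dt=0$. The lemma follows because $f$ is bounded and $p>r$. ∎

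## 5. Proof of Theorem 2

By Lemma 4, it suffices to show that $f\in L^p(0,\infty)$.

*The distant past.* For $T>0$ put
$$
w_T(t)=-i\int_0^Te^{-i(t-s)H}N(u(s))\,ds=e^{-i(t-T)H}u(T)-e^{-itH}u(0).
$$
The second expression and (c) give $\|w_T\|_{S(\mathbb R)}\lesssim1$, uniformly in $T$.

Let $\theta=\min(\alpha,1)$, and define $m\in(2,\infty]$ by $m'=2/(1+\theta)$. Then $(\alpha+1)m'=\max(2,\alpha+1)$ lies in $[2,r]$, so $\|N(u(s))\|_{m'}\lesssim1$. Moreover,
$$
\gamma:=d\Big(\frac12-\frac1m\Big)=\frac{d\theta}2>1>\delta ,
$$
and in particular $m>r$. For $t\ge T+L$, the first expression for $w_T$ and (b) give
$$
\|w_T(t)\|_m\lesssim\int_0^T(t-s)^{-\gamma}\,ds\lesssim L^{1-\gamma}.
$$
Interpolating in space with the $L^2$ bound, we get $\|w_T(t)\|_r\lesssim L^{-(\gamma-1)\delta/\gamma}$ for these $t$. Since $p>q$, interpolation in time with the $L^qL^r$ bound yields
$$
\|w_T\|_{L^p((T+L,\infty);L^r)}\le C_1L^{-\kappa}, \tag{7}
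$$
where $C_1,\kappa>0$ are independent of $T$ and $L$.

*The continuity argument.* Let $f_0(t)=\|e^{-itH}u(0)\|_r$. By (a) and (c), $f_0\in L^q\cap L^\infty\subset L^p$. For $t\ge T$, Duhamel's formula and (b) give
$$
f(t)\le f_0(t)+\|w_T(t)\|_r+C\int_T^t(t-s)^{-\delta}f(s)^{\alpha+1}\,ds. \tag{8}
$$
We have $\frac{\alpha+1}p=\frac1p+1-\delta<1$. So, by the Hardy–Littlewood–Sobolev inequality, convolution with $|t|^{-\delta}$ maps $L^{p/(\alpha+1)}(\mathbb R)$ boundedly into $L^p(\mathbb R)$.

Set $X(\tau)=\|f\|_{L^p(T,\tau)}$. Using (7) and (8) on the part of $(T,\tau)$ beyond $T+L$, we find
$$
X(\tau)\le\eta+C_0X(\tau)^{\alpha+1}\qquad\text{for all }\tau\ge T,
$$
where $C_0$ is independent of $T$, $L$ and $\tau$, and
$$
\eta=C_1L^{-\kappa}+\|f_0\|_{L^p(T,\infty)}+\|f\|_{L^p(T,T+L)} .
$$
Choose $L$ large, and then choose a large $T$ by Lemma 5, so that $C_0(2\eta)^{\alpha+1}<\eta$. Then $X$ never takes the value $2\eta$. Since $X$ is continuous and $X(T)=0$, we have $X(\tau)<2\eta$ for all $\tau\ge T$. Thus $f\in L^p(0,\infty)$. ∎

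## 6. The scope of hypothesis (G3)

This section is not used in the proofs above.

The word "unique" in the original wording of (G3) may suggest a narrower reading, in which only pairs of level surfaces bounding disjoint bodies are considered. I do not claim scattering under that reading alone. The argument of [L] does not establish it either, because that argument also requires (T).

Indeed, the proof of Lemma 2 of [L] (arXiv numbering) uses the inequality $Px\cdot n\ge0$ for the outward normal $n$ to the level surfaces, and attributes it to convexity. The rigidity step then rests on the estimate
$$
-\Big(\frac{x-ce_1}{|x-ce_1|}+\frac{x+ce_1}{|x+ce_1|}\Big)\cdot\nabla V_i(x)\ge-C\,\frac{R^4}{c^4}\,|\nabla V_i(x)|,\qquad |x|\le R=c^{1/\beta}. \tag{9}
$$
Fix $x$, multiply (9) by $c$, and let $c\to\infty$. The left side tends to $-2Px\cdot\nabla V_i(x)$. The right side tends to $0$, since $\beta>4/3$. So (9) implies (T). **Under either reading of (G3), Theorem 2 therefore covers every potential for which the argument of [L] is valid.**

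The narrower reading does not imply (9). Take $b\in C_c^\infty((-1,1))$ with $b(0)=1$, and for small $\varepsilon>0$ put
$$
V_1=e^{-|x+e_1|^2},\qquad V_2=\exp\big(-|x-e_1|^2+\varepsilon x_2\,b(|x-3e_1|^2)\big).
$$
The function $-\log V_2$ is uniformly convex with its minimum at $e_1$, and $x\cdot\nabla V<0$ on the support of the perturbation. Hence (G1) and (G2) hold. Two level surfaces bounding disjoint bodies both cross $[-e_1,e_1]$ normally, so their unique trapped ray lies on $\mathbb Re_1$.

However, $\partial_2V_2(3e_1)>0$. So $Px\cdot\nabla V_2>0$ at $x=3e_1+se_2$ for small $s>0$, and (9) fails. Given (D), Theorem 2 still applies to this example with a different projection, since $x_3\partial_3V\le0$.

For obstacles, Lafontaine and Laurent explicitly assume that the line carrying the trapped ray meets both boundaries only normally [LL, Assumption 1.1]. The analogous property of level surfaces is exactly what Step 1 of Section 2 derives from (G3). Step 2 shows that Theorem 1 also holds with this property in place of (G3).

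## References

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, American Mathematical Society, 2003.

[DM] B. Dodson and J. Murphy, A new proof of scattering below the ground state for the non-radial focusing NLS, *Math. Res. Lett.* 25 (2018), 1805–1825.

[FV] L. Forcella and N. Visciglia, Double scattering channels for 1D NLS in the energy space and its generalization to higher dimensions, *J. Differential Equations* 264 (2018), 929–958; arXiv:1610.05496.

[GV] J. Ginibre and G. Velo, Scattering theory in the energy space for a class of nonlinear Schrödinger equations, *J. Math. Pures Appl.* 64 (1985), 363–401.

[KT] M. Keel and T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998), 955–980.

[L] D. Lafontaine, Scattering for NLS with a sum of two repulsive potentials, *Ann. Inst. Fourier* 70 (2020), 1847–1869; arXiv:1812.04968.

[LL] D. Lafontaine and C. Laurent, On scattering and profile decomposition for critical nonlinear waves outside weakly trapping obstacles, arXiv:2604.15947 (2026).

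[LS] J.-E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schrödinger equation, *J. Funct. Anal.* 30 (1978), 245–263.

[N] K. Nakanishi, Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2, *J. Funct. Anal.* 169 (1999), 201–225.
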